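\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\overline{B}}

\title{Distant Representatives for Rectangles:\\ a $(2+\eps)$-Approximation and a Matching Lower Bound in $L_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-aligned rectangles in the plane, we wish to pick a point in each so that the smallest distance between two picked points is as large as possible. Biedl, Lubiw, Naredla, Ralbovsky and Stroud approximated this problem within factors $5$, $\sqrt{34}$ and $6$ in the $L_1$, $L_2$ and $L_\infty$ norms. For every fixed $\eps>0$ we give a deterministic polynomial time $(2+\eps)$-approximation in all three norms. We also show that in $L_\infty$ every factor below $2$ is NP-hard to achieve, so the approximation threshold in that norm is exactly $2$.
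\end{abstract}

\section{Introduction}

In the \emph{distant representatives problem}, due to Fiala et al.~\cite{fiala}, we must select one point from each of $n$ given sets and keep the selected points far from one another. The quantity to be maximized is their minimum pairwise distance. For regions on a map, this is the largest diameter of disjoint, equal labels whose centres lie in the respective regions.

Biedl et al.~\cite{biedl} studied the problem for axis-aligned rectangles, which may overlap and may degenerate to segments or points. They gave constant-factor approximation algorithms as well as explicit hardness bounds, and asked for improvements to both.

\paragraph*{Our Results}
We lower the approximation factor in all three norms that they considered, and close the gap in $L_\infty$. See Table~\ref{tab:bounds}.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ and $\ell\in\{1,2,\infty\}$, the distant representatives problem for axis-aligned rectangles in the $L_\ell$ norm has a deterministic polynomial time $(2+\eps)$-approximation algorithm.
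\end{theorem}

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm achieves a factor less than $2$ in the $L_\infty$ norm, even if every rectangle is a point or a horizontal or vertical segment.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & $L_1$ & $L_2$ & $L_\infty$\\ \hline
upper bound of \cite{biedl} & $5$ & $\sqrt{34}\approx5.83$ & $6$\\
new upper bound & $2+\eps$ & $2+\eps$ & $2+\eps$\\ \hline
lower bound of \cite{biedl} & $1.5$ & $1.4425$ & $1.5$\\
new lower bound & -- & -- & $2$
\end{tabular}
\caption{Polynomial time approximation factors for rectangles. Lower bounds assume $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab:bounds}
\end{table}

We do not determine the threshold for $L_1$ or $L_2$. Also, the exponent in our running time is an enormous function of $\eps$, whereas the algorithms of \cite{biedl} take near-quadratic time.

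The algorithm computes many local solutions and blends them into a global one. There are two main ingredients. The first is geometric. When one solution is changed into another, moving a point may force a second point to move, then a third, and so on. We show that for rectangles these chains can be broken, provided we give up slightly more than half of the distance. The second ingredient is a rounding scheme that changes the local blend of solutions by a small random step at each of many length scales. No rectangle, whatever its size, sees more than a small change at its own scale.

\paragraph*{Background.}
For intervals on a line the decision problem is a scheduling problem solved by Simons~\cite{simons}. In the plane it is NP-hard already for unit squares and unit discs~\cite{fiala}. Cabello~\cite{cabello} obtained factor $2$ for squares in $L_\infty$ and $8/3$ for discs in $L_2$, and Dumitrescu and Jiang~\cite{dj} gave better factors for special families of discs. Cabello matches the objects to the points of a grid. A thin rectangle can miss every grid point, so Biedl et al.\ match to one-dimensional shapes instead. Our algorithm also ends with a matching, but to a point set built for the instance. We use dynamic programming in strips, in the tradition of Hochbaum and Maass~\cite{hm}. Rounding a linear program by small random steps is a well-known idea; see Bansal~\cite{bansal}.

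Distant representatives for finite sets is the case of \emph{fair max-min diversification} in which one point is required from each group. For general metrics, Mestre et al.~\cite{mestre} recently showed how to estimate the optimum within factor $4$ in polynomial time, and how to find a $4$-approximate solution in time exponential in its size. Local search gives factors $6$~\cite{mahabadi} and $4$~\cite{ansari} in polynomial time when the number of groups is constant. In our setting both the number of groups and the solution size are $n$. We know of no earlier polynomial time algorithm that finds solutions with better factors than those of \cite{biedl}.

\paragraph*{Definitions and Preliminaries}
We write $\|\cdot\|$ for the $L_\ell$ norm and $\delta^*$ for the optimum distance. The open and closed unit balls centred at $p$ are $B(p)$ and $\cB(p)$. Points are \emph{$r$-separated} if their pairwise distances are at least $r$. Two points \emph{conflict} if their distance is less than $1$. The \emph{size} of a rectangle is the length of its longer side. A rectangle is \emph{horizontal} if its width is at least its height, and \emph{vertical} otherwise.

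We use two probabilistic tools. The first is the bounded differences inequality~\cite{mcdiarmid}: if $X$ is a function of independent variables, and the $k$th variable can change $X$ by at most $c_k$, then
\[\Pr[\,|X-\mathbb{E}X|>a\,]\le 2\exp\Bigl(-2a^2\Big/\sum\nolimits_k c_k^2\Bigr).\]
The second is the following special case of the deterministic Lov\'asz Local Lemma.

\begin{lemma}[Moser and Tardos~{\cite[Theorem 1.4]{mt}}]\label{lem:lll}
Fix a constant $d$. Consider independent random variables with explicitly given finite distributions, and a list of bad events that can be tested in polynomial time. Suppose that each event is determined by at most $d$ variables, shares variables with at most $d$ other events, and has probability at most $1/(6d+6)$. Then values that avoid all bad events can be found in deterministic polynomial time.
\end{lemma}

\section{Approximating the decision problem}\label{sec:decision}

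Fix a positive integer $g$, and let $\gamma=1/g$ and $f=2+\gamma$. The \emph{grid} is $\gamma\Z^2$. In this section the $n$ rectangles have their corners on the grid and lie in a square $\Omega$ of side $6n^2$. Section~\ref{sec:opt} removes these assumptions.

\begin{theorem}\label{thm:decision}
For fixed $g$ there is a deterministic polynomial time algorithm \textsc{Blend} that either finds $1$-separated representatives, or correctly reports that there are no $f$-separated representatives on the grid.
\end{theorem}

Let $\beta=1/(16g^2)$, $M=100/\beta$ and $\eta=1/M$. Constants hidden in asymptotic notation depend only on $g$. A \emph{window} $I$ is a set of consecutive grid points of $\Omega$ on one grid line, and $|I|$ is the number of these points. A rectangle is \emph{parallel} to a window or line if both are horizontal or both are vertical. For a large constant $K$, chosen below, a rectangle is \emph{short} if its size is at most $K$, and \emph{long} otherwise.

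\paragraph*{Layers and spare points.}
A \emph{layer} assigns $f$-separated grid representatives to some of the rectangles. We view it as a set of points labelled by rectangles. Each layer is declared to be either even or odd.

Every layer has room for some extra points. Consider the diagonal bands $4a\le x+y\le 4a+2$, for $a\in\Z$. Give them, in cyclic order, the $4g$ types that consist of a parity, a direction (horizontal or vertical) and a residue modulo $g$. Take a layer $P$, a band with the parity of $P$, and a grid line whose direction and index modulo $g$ agree with the type of the band. The line meets the band in a segment of length $2$.

Some grid point of this segment conflicts with no point of $P$. Indeed, one open unit ball cannot contain both ends of the segment, and consecutive grid points cannot lie in the balls of two different points of $P$. Choose one such point. If it lies in $\Omega$, call it a \emph{spare point} of $P$ belonging to that line.

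Let $P^+$ be $P$ together with its spare points. Different bands are at distance at least $1$, and so are the lines used in one band. Hence $P^+$ is $1$-separated, and spare points of layers of opposite parity do not conflict. Every window $I$ contains at least $\beta|I|-2$ spare points of $P$ that belong to its line.

\paragraph*{Transitions.}
Let $P$ and $Q$ be layers of opposite parity. A \emph{pair} is a short rectangle that is assigned by both. The points of $P^+$ and $Q^+$ that do not represent pairs are \emph{singles}. A \emph{configuration} is a $1$-separated set consisting of one representative for each pair, together with some singles.

The \emph{exchange graph} of configurations $Z$ and $Z'$ is the bipartite graph that joins a point of $Z$ to a point of $Z'$ if they conflict or represent the same pair. If each connected component keeps either its $Z$-side or its $Z'$-side, the result is again a configuration, which we call a \emph{mixture}. A single that belongs to both $Z$ and $Z'$ belongs to every mixture. We prove the following lemma in Section~\ref{sec:transition}.

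\begin{lemma}\label{lem:transition}
There is a constant $C$ such that for every sufficiently large perfect square $K$ there is a constant $\Lambda$ with the following property. Given layers $P,Q$ of opposite parity, we can find in polynomial time configurations $P^+=Z_0,Z_1,Z_2,Z_3,Z_4=Q^+$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item for $r=1,\dots,4$, each component of the exchange graph of $Z_{r-1}$ and $Z_r$ has geometric diameter at most $\Lambda$;
\item each component of the exchange graph of $Z_2$ and $Z_3$ has at most $C$ points;
\item in each window of $\sqrt K$ points, at most $\eta\sqrt K$ singles of $P^+$ are missing from $Z_1\cap Z_2$, and at most $\eta\sqrt K$ singles of $Q^+$ are missing from $Z_3$.
\end{enumerate}
\end{lemma}

\paragraph*{States and cells.}
A \emph{state} is a triple $(P,Q,k)$, where $P,Q$ are layers of opposite parity and $k\in\{0,\dots,M\}$. It gives \emph{weight} $1-k\eta$ to $P$, weight $k\eta$ to $Q$, and weight $0$ to all other layers. We identify $(P,Q,0)$ with the \emph{pure} state $P$, and $(P,Q,M)$ with the pure state $Q$. The states $(P,Q,k)$ and $(P,Q,k+1)$ are \emph{adjacent}.

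Choose $T\ge2$ so that a simple random walk on $\{0,\dots,M\}$, reflected at $M$, reaches $0$ within $T$ steps with probability at least $1-\eta$ from every start. Next choose a large $K$, which determines $\Lambda$. Finally choose a large integer $s_0\ge10(K+\Lambda)$ and set $s_{t+1}=s_t^4$. All these numbers depend only on $g$.

The \emph{class} of a long rectangle is the largest $t\in\{1,\dots,T\}$ such that its size is at least $s_t^3$, or $0$ if there is no such $t$. A rectangle is \emph{bounded} if its size is less than $s_T^3$.

For $0\le t\le T$, the \emph{cells of level $t$} are the diamonds
\[as_t\le x+y<(a+1)s_t,\qquad bs_t\le x-y<(b+1)s_t\qquad(a,b\in\Z).\]
For $t\ge1$, the \emph{core} of such a cell is the union of its subcells of level $t-1$ that do not touch its boundary. \emph{Strip $a$} is the set $as_{T+1}\le x+y<(a+1)s_{T+1}$. We consider only cells and strips that meet $\Omega$. A \emph{patch} for a cell $\Gamma$ of level $T$ is a layer that assigns every bounded rectangle meeting $\Gamma$, and whose other points all lie in $\Gamma$.

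\paragraph*{Algorithm \textsc{Blend}.}
\begin{enumerate}
\item For each $j$, find a layer $P_j$, with the parity of $j$, that assigns exactly the bounded rectangles meeting strips $(j-1)M,\dots,(j+1)M$. Report failure if there is none.

\item Solve the following linear program, and report failure if it is infeasible. There is a variable $x_{R,p}$ for each rectangle $R$ and grid point $p\in R$, and a probability distribution $\mu_\Gamma$ on the patches for each cell $\Gamma$ of level $T$. The constraints are
\[\sum_{p}x_{R,p}=1,\qquad x_{R,p}=\Pr_{Q\sim\mu_\Gamma}[Q\text{ assigns }p\text{ to }R]\quad\text{for }p\in\Gamma.\]

\item Define maps $\sigma_T,\dots,\sigma_0$ from $\Omega$ to states, with $\sigma_r$ constant on each cell of level $r$. On strip $jM+k$, where $0\le k<M$, let $\sigma_T=(P_j,P_{j+1},k)$. For $r=T,\dots,1$, obtain $\sigma_{r-1}$ from $\sigma_r$ by making one independent random \emph{move} on the core of each cell of level $r$, and changing nothing outside the cores.

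A move replaces a non-pure state $(P,Q,k)$ by $(P,Q,k\pm1)$, with equal probabilities. It replaces a pure state $P$ by $(P,Q,1)$, where $Q$ is drawn from $\mu_\Gamma$ for the enclosing cell $\Gamma$ of level $T$. This $Q$ counts as a new layer, with parity opposite to that of $P$.

\item Apply Lemma~\ref{lem:transition} to each $(P,Q)$ that has occurred. For $r=1,\dots,4$, form a mixture $Y_r$ of $Z_{r-1}$ and $Z_r$ as follows. Pick a point $x$ in each component. If $\sigma_0(x)=(P,Q,k)$, the component independently keeps its $Z_r$-side with probability $\theta_r(k)$. In all other cases it keeps its $Z_{r-1}$-side.

Here $\theta_1,\theta_2,\theta_4$ are the indicators of $k\ge5$, $k\ge15$ and $k\ge M-5$, respectively. The value $\theta_3(k)$ is $0$ for $k<25$, is $1$ for $k>M-15$, and is $k\eta$ otherwise.

\item If $\sigma_0(x)$ is a pure state $P$, let $Y(x)=P^+$. Otherwise $\sigma_0(x)=(P,Q,k)$, and we let $Y(x)$ be the corresponding $Y_1$, $Y_2$, $Y_3$ or $Y_4$, according as $k$ lies in $[1,9]$, $[10,19]$, $[20,M-10]$ or $[M-9,M-1]$. Let $Z=\{x: x\in Y(x)\}$, where $x$ has the label that it has in $Y(x)$.

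\item Match the rectangles to distinct points of $Z$ contained in them, and return these points.
\end{enumerate}

The random choices in Steps 3 and 4 will be fixed using Lemma~\ref{lem:lll}. To say what they must avoid, we need some notation. Start from the state $\sigma_r(p)$ and make $r$ random moves, drawing new layers from $\mu_\Gamma$ for the cell $\Gamma\ni p$. Let $\xi_r(R,p)$ be the expected final weight of the layers that assign $p$ to $R$. Note that $\sum_R\xi_r(R,p)\le1$. For a window $I$, let $\xi_r(t,I)$ be the sum of $\xi_r(R,p)$ over all $p\in I$ and all rectangles $R$ of class $t$ parallel to $I$.

A point \emph{suits} $I$ if it lies in $I$ and either is labelled by a long rectangle parallel to $I$, or is a spare point belonging to the line of $I$. With $\kappa=\eta/(2T^2)$, the bad events are as follows.
\begin{description}[itemsep=0pt]
\item[Step 3, level $r$.] For a class $t\ge r$ and a window $I$ of $s_r^2$ points, $\xi_{r-1}(t,I)<\xi_r(t,I)-\kappa|I|$.
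\item[Step 4.] For a window $I$ of $\sqrt K$ points, the number of points of $Z$ that suit $I$ is more than $\eta|I|$ below its expectation.
\end{description}

\paragraph*{Implementation and Runtime.}
In Step 1 each rectangle has $O(1)$ grid points. If a layer exists, any region of constant diameter meets $O(1)$ of the rectangles. We can therefore sweep along the strips by dynamic programming, remembering the representatives of the $O(1)$ rectangles near the sweep line. A patch has $O(1)$ points in a region of constant diameter, so the linear program in Step 2 has polynomial size.

In Step 3 we fix the moves one level at a time. In the following estimates the hidden constants do not depend on $K$ or $s_0$. If $p$ is in a core of level $r$, the expectation of $\xi_{r-1}(R,p)$ is $\xi_r(R,p)$. In a window of $s_r^2$ points, the fraction of points outside these cores is $O(s_{r-1}/s_r)\le\kappa/2$. The window meets $O(s_r)$ cells of level $r$, each in $O(s_r)$ points. By bounded differences, a bad event has probability exponentially small in $s_r$. The parameter $d$ of Lemma~\ref{lem:lll} is polynomial in $s_r$, so the lemma applies when $s_0$ is large.

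In Step 4 only the mixtures $Y_3$ are random. By Lemma~\ref{lem:local} below, a window of $\sqrt K$ points is affected by at most $2\sqrt K$ components, and each of these has at most $C$ points. A bad event has probability exponentially small in $\sqrt K$, while $d$ is polynomial in $K$. So Lemma~\ref{lem:lll} applies when $K$ is large.

\paragraph*{Correctness.}
If $f$-separated grid representatives exist, their restrictions give the layers in Step 1 and an integral solution in Step 2. Thus a report of failure is correct. It remains to show that $Z$ is $1$-separated and that the matching in Step 6 exists. We will use the following immediate consequence of Steps 1 and 3.

\begin{observation}\label{obs:assign}
A layer with positive weight in $\sigma_r(x)$ assigns every bounded rectangle that contains $x$.
\end{observation}

\begin{claim}\label{cl:adjacent}
On a set $A$ of $L_1$-diameter less than $s_t$, the map $\sigma_t$ is constant or takes two adjacent values.
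\end{claim}
\begin{proof}
Suppose it is not constant, and let $r\ge t$ be the largest index such that $\sigma_r$ is not constant on $A$. Then $A$ meets two cells of each level $r'\le r$. A core of level $r'>t$ has $L_1$-distance at least $s_t$ from the outside of its cell. Hence $A$ meets no core of any level $r'$ with $t<r'\le r$, and so $\sigma_t=\sigma_r$ on $A$.

If $r=T$, then $A$ lies in two consecutive strips, whose states are adjacent. Otherwise $A$ meets a core of level $r+1$, and so lies in a single cell of that level. On this cell $\sigma_r$ takes two values that differ by one move.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A\subseteq\Omega$ have $L_1$-diameter at most $2K$. Then $Z\cap A=Y(x)\cap A$, including labels, for every $x\in A$. Consequently $Z$ is $1$-separated, and it has a point labelled by each short rectangle.
\end{lemma}
\begin{proof}
Apply Claim~\ref{cl:adjacent} to the $\Lambda$-neighbourhood of $A$ in $\Omega$, which contains every component that meets $A$. There is nothing to prove unless $\sigma_0$ takes the two values $(P,Q,k)$ and $(P,Q,k+1)$ there, with $k\in\{0,9,19,M-10,M-1\}$. In these five cases, the definition of the $\theta_r$ shows that both candidates for $Y(x)$ agree on $A$ with $Z_0,Z_1,Z_2,Z_3,Z_4$, respectively.

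Taking $A$ to consist of two conflicting points shows that they cannot both be in $Z$. Now let $A$ be a short rectangle and let $x\in A$. By Observation~\ref{obs:assign}, the rectangle is assigned by the pure layer $\sigma_0(x)$, or is a pair for the two layers of $\sigma_0(x)$. Either way $Y(x)$ contains a representative for it.
\end{proof}

For the long rectangles we construct a fractional matching. The next lemma provides the demands, and the one after it provides the supply.

\begin{lemma}\label{lem:demand}
Every long rectangle $R$ of class $t$ satisfies $\sum_{p\in R}\xi_t(R,p)\ge1-20\eta$.
\end{lemma}
\begin{proof}
Under random moves, the weight of a given layer performs a random walk with step $\eta$ that is absorbed at $0$ and reflected at $1$. Let $h_t(w)$ be its expectation after $t$ moves, starting from $w$. By the choice of $T$ we have $h_T\le\eta$.

Let $\psi$ be the triangle wave of period $4$ with $\psi(w)=w$ on $[-1,1]$ and $\psi(2-w)=\psi(w)$. Let $S_t$ be a sum of $t$ independent random signs. The function $w\mapsto\mathbb{E}\,\psi(w+\eta S_t)$ is odd and is symmetric about $1$. It therefore obeys the same recurrence as $h_t$, and equals $h_t$. In particular, $h_t$ is $1$-Lipschitz.

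New layers are drawn independently of how the weights evolve, and each assigns $p$ to $R$ with probability $x_{R,p}$. Writing $w_X(p)$ for the weight of layer $X$ in $\sigma_t(p)$, we obtain
\[\xi_t(R,p)=\sum_X h_t(w_X(p))\,[X\text{ assigns }p\text{ to }R]+\Bigl(1-\sum_X h_t(w_X(p))\Bigr)x_{R,p}.\]
For $t=T$ this is at least $(1-2\eta)x_{R,p}$, and we are done.

For $t<T$, the $L_1$-diameter of $R$ is less than $2s_{t+1}^3<s_{t+2}$. Hence $\sigma_{\min(t+2,T)}$ is constant on $R$ or takes two adjacent values there. This follows from Claim~\ref{cl:adjacent} if $t\le T-2$, and from the width of the strips if $t=T-1$. So any two values of $\sigma_t$ on $R$ are joined by at most five steps between adjacent states.

Fix $p_0\in R$. If we replace $w_X(p)$ by $w_X(p_0)$ in the displayed formula, then the coefficient of each layer changes by at most $5\eta$, and that of $x_{R,p}$ by at most $10\eta$. After the replacement, at most two layers have positive coefficients. Each of them assigns $R$, by Observation~\ref{obs:assign}, so the sum over $p$ becomes exactly $1$. The original sum is thus at least $1-2\cdot5\eta-10\eta$.
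\end{proof}

Let $W(I)=\sum_{t=0}^T\xi_0(t,I)$. Note that $W(I)\le|I|$.

\begin{lemma}\label{lem:supply}
If $|I|\ge K$, then at least $W(I)+(\beta-60\eta)|I|$ points of $Z$ suit $I$.
\end{lemma}
\begin{proof}
First consider a window $I$ of $\sqrt K$ points. We show that at least $W(I)+(\beta-57\eta)|I|$ points suit it. This is clear if $\sigma_0$ is one pure state on $I$. Otherwise, in the $\Lambda$-neighbourhood of $I$, the states are $(P,Q,k)$ and possibly $(P,Q,k+1)$.

By Steps 4 and 5, a single of $P^+$ in $I\cap Z_1\cap Z_2$ belongs to $Z$ with probability at least $1-k\eta-26\eta$. A single of $Q^+$ in $I\cap Z_3$ belongs to $Z$ with probability at least $k\eta-26\eta$. Let $a_P$ and $a_Q$ count the non-spare points of $P$ and $Q$ that suit $I$. By Lemma~\ref{lem:transition}(c), the expected number of points of $Z$ that suit $I$ is at least
\[(1-k\eta)a_P+k\eta\,a_Q+\beta|I|-2-54\eta|I|\ \ge\ W(I)+(\beta-56\eta)|I|.\]
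Since the bad events are avoided, the actual number is at most $\eta|I|$ smaller.

Now split a window with $|I|\ge K$ into windows of $\sqrt K$ points and a remainder of fewer than $\sqrt K\le\eta|I|$ points, and add up.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Match each short rectangle to a point of $Z$ labelled by it. No such point suits any window.

Fix a grid line. The grid points that it shares with a parallel long rectangle $R$ form a window, the \emph{trace} of $R$. If $R$ has class $t$, give its trace the demand $\sum_p\xi_t(R,p)/(1-20\eta)$, where $p$ ranges over the trace. By Lemma~\ref{lem:demand}, the demands of $R$ over all lines total at least $1$.

Let $I$ be a window that contains a trace of class $t\ge1$, so that $|I|\ge s_t^3$. For each $r\le t$, splitting $I$ into windows of $s_r^2$ points and a remainder gives
\[\xi_r(t,I)\le\xi_{r-1}(t,I)+\kappa|I|+s_r^2\le\xi_{r-1}(t,I)+2\kappa|I|.\]
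Hence $\xi_t(t,I)\le\xi_0(t,I)+\eta|I|/T$. Summing over the classes, the traces contained in any window $I$ have total demand at most
\[\frac{W(I)+\eta|I|}{1-20\eta}\le W(I)+27\eta|I|.\]
If $I$ contains a trace at all, then $|I|\ge K$. Since $\beta=100\eta$, Lemma~\ref{lem:supply} shows that the number of points suiting $I$ is at least this total demand.

The union of any family of traces on the line splits into disjoint maximal windows. So Hall's condition holds, and the demands can be served fractionally by suitable points, each of capacity $1$. No point suits windows on two different lines. We therefore have a fractional matching that covers all long rectangles, and hence an integral one.
\end{proof}

\section{Transitions between two layers}\label{sec:transition}

In this section we prove Lemma~\ref{lem:transition}. Hidden constants, and quantities described as bounded, do not depend on $K$. We ignore the spare points until Section~\ref{sec:select}.

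An \emph{item} is a pair or a single. A pair $i$ has a \emph{start} $p_i\in P$ and a \emph{target} $q_i\in Q$. Its \emph{box} $R_i$ is the rectangle with these opposite corners, which is contained in the input rectangle. A single of $P$ has only a start, and a single of $Q$ has only a target. Let $D$ be the largest number with $\|(1,D)\|\le2$, so $D=1,\sqrt3,2$ for $\ell=1,2,\infty$. The following facts hold for $P$, and likewise for $Q$.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item The closed unit balls centred at the points of $P$ are disjoint.
\item If two points of $P$ differ by at most $1$ in one coordinate, then they differ by more than $D$ in the other.
\end{enumerate}

If $p_i$ conflicts with $q_j$ and $j\ne i$, then $i$ must leave its start before $j$ can take its target. We call $j=i^+$ the \emph{successor} of $i$, and $i=j^-$ the \emph{predecessor} of $j$. By (F1) these are unique, so the items form disjoint paths and cycles. The \emph{trajectory} of $i$ is the set of items reached from $i$ by following successors, including $i$ itself. Our aim is to make all trajectories short by sparse local changes.

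\subsection{Loose and tight items}

To \emph{free} a single means to delete its point. To free a pair $j$ means to choose starts for $j$ and for $j^-$ (if it exists) so that all starts are $1$-separated, and neither of these two starts conflicts with a target other than $q_j$. Each of the two may be the old start, or a point of the item's box within distance $3$ of $q_j$. If $j^-$ is a single, its point may be deleted instead. An item is \emph{loose} if it can be freed, and \emph{tight} otherwise.

A pair with no successor is freed by doing nothing. A pair $j$ whose predecessor is absent or is a single is freed by moving its start to $q_j$ and deleting that single. So a tight item is a pair, it has a successor, and its predecessor is a pair.

For a pair $i$, let $v_i$ be an axis-parallel unit vector that maximizes $(p_i-q_i)\cdot v_i$. The next lemma says that a tight item and its predecessor meet at a right angle, each reaching slightly past the other.

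\begin{lemma}\label{lem:tight}
Let $j$ be tight and let $i=j^-$. Then $\ell\ne1$, the vectors $v_i$ and $v_j$ are uniquely determined and perpendicular, and the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The ray from $p_i$ in direction $-v_i$ meets $\partial B(q_j)$ at a point $z_i\in R_i$. The length $d_i$ of the segment $J_i=[z_i,p_i]$ satisfies $1<d_i<D$.
\item Exactly one start $p_k$ with $k\ne i$ conflicts with a point of $J_i$. It conflicts with $z_i$, and $(p_i-p_k)\cdot v_i>D$.
\item The quarter of $\partial B(p_i)$ between $p_i-v_i$ and $p_i-v_j$ lies in $B(q_j)$.
\item The side of $R_j$ that runs in direction $v_j$ and ends at $p_j$ begins in $B(p_i)$.
\end{enumerate}
\end{lemma}

We call the item $k$ in (ii) the \emph{blocker} of $i$. Since $J_i\subseteq\cB(q_j)$, a point of $J_i$ conflicts with no target other than $q_j$, and $z_i$ conflicts with no target at all.

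\begin{proof}
Call an axis direction $v$ an \emph{exit} if the ray from $q_j$ in direction $v$ reaches $\partial B(p_i)$ inside $R_j$. Call $u$ an \emph{entry} if the ray from $p_i$ in direction $-u$ reaches $\partial B(q_j)$ inside $R_i$. Both exist, because each of $p_j-p_i$ and $q_i-q_j$ has a coordinate of absolute value more than $1$.

Let $v$ be an exit and let $e$ be the point reached. Moving the start of $j$ to $e$ keeps the starts $1$-separated. Since $j$ is tight, $e$ conflicts with a target other than $q_j$, and so $\|e-q_j\|>1$ by (F1). Hence $q_j+v\in R_j\cap B(p_i)$.

Let $u$ be an entry and let $z$ be the point reached. Moving the starts of $i$ and $j$ to $z$ and $q_j$ does not free $j$. So $z$ conflicts with a start $p_k$ with $k\ne i$, and $\|z-p_i\|>1$. Hence $p_i-u\in R_i\cap B(q_j)$.

Put $\Delta=p_i-q_j$. We have shown that $\Delta$, $\Delta-u$ and $\Delta-v$ all have norm less than $1$. In particular $u\ne-v$. If $u=v$, then $p_i-u$ and $q_j+v$ differ by $2-\Delta\cdot v>1$ in direction $v$. Both lie in $\cB(p_i)\cap\cB(q_j)$, so taking them as starts would free $j$. Thus every entry is perpendicular to every exit. Two exits cannot be opposite, since $q_j$ is a corner of $R_j$, and similarly for entries. So $u$ and $v$ are unique.

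Write $\Delta=av+bu$. Then $0<a,b<1$ and
\begin{equation}\label{eq:ab}
\|(1-a,b)\|<1,\qquad\|(a,1-b)\|<1 .
\end{equation}
In $L_1$ these two norms sum to $2$, so $\ell\ne1$.

Neither $u$ nor $-u$ is an exit, so the side of $R_j$ at $q_j$ that is perpendicular to $v$ lies in $B(p_i)$. Its length is less than $1+b$, and $|(p_j-p_i)\cdot u|<1$. By (F2), $(p_j-q_j)\cdot v>D+a$. This exceeds $1+b$, because \eqref{eq:ab} gives $(1-a)+b<D$. Thus $v_j=v$, and (iv) holds. The same argument applied to $R_i$ gives $v_i=u$.

Next, $d_i=b+s$, where $s>0$ and $\|(a,s)\|=1$. So $(1,d_i)=(a,s)+(1-a,b)$ has norm less than $2$, which proves (i). By (F2), any start other than $p_i$ that conflicts with a point of $J_i$ lies more than $D$ behind $p_i$ in direction $v_i$. Then $z_i$ is a nearest point of $J_i$ to it, and (ii) follows from (F1).

For (iii) we need $\|(\alpha-a,\alpha'-b)\|<1$ whenever $\alpha,\alpha'\ge0$ and $\|(\alpha,\alpha')\|=1$. This is clear in $L_\infty$. In $L_2$ it holds because \eqref{eq:ab} gives $a^2+b^2<2\min(a,b)\le2(\alpha a+\alpha'b)$.
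\end{proof}

We now consider a path of tight items in which each is blocked by its predecessor. We show that sliding some consecutive starts backwards lets one of them reach its point $z_i$.

\begin{lemma}\label{lem:cascade}
There is a constant $N_0\ge10$ with the following property. Let $0,1,\dots,N_0-1$ be a path of tight items such that the blocker of $i$ is $i-1$ for $1\le i\le N_0-2$. Then there are indices $a<b\le N_0-2$ and $1-$separated points $\zeta_i\in J_i$, for $a\le i\le b$, with $\zeta_a=p_a$ and $\zeta_b=z_b$.
\end{lemma}
\begin{proof}
Call such a sequence a \emph{cascade}, and suppose there is none. We ignore a few indices at each end of the path, so that everything below is defined. Recall that $D\ge\sqrt3$, and that the only starts that conflict with points of $J_i$ are $p_{i-1}$ and $p_i$.

Let $y_i\in J_i$ be at distance exactly $1$ from $p_{i-1}$. Then $\|y_i-p_i\|>1$. Since $p_{i-1},y_i,z_{i+1}$ is not a cascade,
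\begin{equation}\label{eq:two}
\|y_i-z_{i+1}\|<1,\qquad\text{and so}\qquad\|p_{i-1}-z_{i+1}\|<2 .
\end{equation}
Also $\|p_i-z_{i+1}\|<1$. Hence the line of $J_{i+1}$ crosses $J_i$ at a point $c_i$ strictly between $y_i$ and $p_i$. Write
\[p_i=c_i+b_iv_i,\qquad c_i=c_{i-1}+w_iv_i,\qquad z_i=c_{i-1}+t_iv_i,\qquad m_i=w_i+b_i=t_i+d_i .\]
Lemma~\ref{lem:tight}(i),(ii) and \eqref{eq:two} give
\[0<b_i,t_i<1,\qquad D<m_i<D+1,\qquad D-1<w_i<2 .\]
Call $i$ a \emph{reversal} if $v_{i+1}=-v_{i-1}$. We first show that reversals occur only near the beginning of the path. In the next two steps we shift the indices for readability.

\smallskip\noindent\emph{A reversal is preceded by a reversal.}
Otherwise we may assume that $v_0$ and $v_2$ point right, $v_1$ up and $v_3$ down. Then
\[p_3-p_0=(w_2-b_0,\ w_1-m_3),\qquad z_3-p_1=(w_2,\ -t_3-b_1).\]
Note that $|w_2-b_0|\le w_2$, since $w_2>1/2$. If $w_1\le m_3$, then
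\[0\le m_3-w_1=t_3+b_1+d_3-m_1<t_3+b_1,\]
so $\|p_3-p_0\|\le\|z_3-p_1\|<2$. If $w_1>m_3$, we use
\[\|(t_2,w_1)\|=\|z_2-c_0\|\le\|z_2-y_1\|+\|y_1-c_0\|<2<\|p_3-p_2\|=\|(b_2,m_3)\|.\]
This forces $t_2<b_2$, and hence $w_2<d_2<D$. Since $0<w_1-m_3<1$, we get $\|p_3-p_0\|\le2$. Both cases contradict the separation of $P$.

\smallskip\noindent\emph{There are no five consecutive reversals.}
Suppose that $1,\dots,5$ are reversals. For $i=0,2$ we have
\[p_{i+4}-p_i=(w_{i+1}-w_{i+3})\,v_{i+1}+x_i\,v_{i+2},\qquad x_i=w_{i+2}+b_i-m_{i+4}.\]
Both $|w_{i+1}-w_{i+3}|$ and $x_i$ are less than $3-D<1.27$. Since $\|p_{i+4}-p_i\|>2$ and $1.27^2+1.5^2<4$, we must have $x_i<-1.5$. But $x_0+x_2=m_2-m_6+b_0-b_4>-2$, a contradiction.

\smallskip
So after a bounded number of items the path is a staircase, say with directions alternating between right and up. On the staircase, $J_i$ and $J_j$ are at distance at least $1$ whenever $j\ge i+2$. To see this, assume by symmetry that $J_i$ is horizontal. The segment $J_j$ lies in the closed quadrant above and to the right of $z_{i+2}$, and $z_{i+2}$ is $w_{i+1}$ higher than $J_i$. This suffices if $w_{i+1}\ge1$. Otherwise, (F2) applied to $p_{i+2}-p_i=(m_{i+2}-b_i,w_{i+1})$ shows that $z_{i+2}$ lies to the right of $p_i$. Then $p_i$ is a nearest point of $J_i$ to $J_j$, and it conflicts with no point of $J_j$.

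Now put $\zeta_a=p_a$ at the beginning of the staircase, and suppose $\zeta_a,\dots,\zeta_i$ have been chosen. Since there is no cascade, $\zeta_i$ conflicts with $z_{i+1}$. It does not conflict with $p_{i+1}$. So we can choose $\zeta_{i+1}\in J_{i+1}$ at distance exactly $1$ from $\zeta_i$, and continue.

The vectors $p_{i+2}-p_i$ and $\zeta_{i+2}-\zeta_i$ have the same component perpendicular to $v_i$. The first has norm at least $2+\gamma$ and a positive $v_i$-component. The second has norm at most $2$. Hence the $v_i$-component of the first exceeds that of the second by at least $\gamma$. In other words,
\[\|p_{i+2}-\zeta_{i+2}\|\ge\|p_i-\zeta_i\|+\gamma .\]
These lengths are all less than $2$, so the staircase has $O(g)$ items. This is a contradiction when $N_0$ is large.
\end{proof}

\subsection{Gadgets}

A \emph{gadget} consists of a set of items called its \emph{members}, one or two members called \emph{ports}, and two \emph{modes}, which may be identical. Its \emph{footprint} is the set of original starts and targets of its members. A mode changes only members. It may delete the points of singles (the items themselves remain), move starts and targets of pairs within their boxes, and remove successors or replace them by members. We require the following.
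\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item In each mode the starts are $1$-separated, and so are the targets. Every new point is within distance $3$ of the footprint.
\item In each mode, if the start of $i$ conflicts with the target of $j\ne i$, then $j$ is the successor of $i$, or is reached from $i$ along a path of members.
\item For each port there is a mode in which it has no successor.
\item Items other than ports keep their successors, with one possible exception, the same in both modes: one member may be taken from its place and inserted between another member and its successor.
\end{enumerate}

\begin{lemma}\label{lem:gadget}
Every path of $N_0$ items contains a port of a gadget that has $O(1)$ members and a footprint of diameter $O(K)$. For a family of disjoint such paths, the gadgets can be chosen so that every item is a member of $O(1)$ of them.
\end{lemma}
\begin{proof}
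Number the path $0,\dots,N_0-1$. If it contains a loose item, free that item, remove its successor, and make it the port. This already settles the case $\ell=1$. Assume from now on that all items on the path are tight.

If the hypothesis of Lemma~\ref{lem:cascade} holds, move the starts of $a+1,\dots,b$ to $\zeta_{a+1},\dots,\zeta_b$. By Lemma~\ref{lem:tight}(ii) the starts remain $1$-separated. Remove the successor of $b$, and make $b$ the port.

Otherwise some $i$ with $1\le i\le N_0-2$ has a blocker $k\ne i-1$. Choose coordinates so that $p_i=(0,0)$ and $v_i$ points right. Then $z_i=(-d_i,0)$, and $p_k=(X,Y)$ with $X<-D$ and $|Y|<1$. The $x$-axis meets $\partial B(p_k)$ in a left point $e$ and a right point $e'$. By Lemma~\ref{lem:tight}(iv) and (F1), the side of $R_i$ on the $x$-axis has both ends outside $\cB(p_k)$. It contains $z_i\in B(p_k)$. Therefore $e\in R_i$ and $e'\in J_i$. By (F1), $e$ conflicts with no start.

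\smallskip\noindent\textbf{Case 1.} \emph{Some $h\in\{k,k^+\}$ is loose.}
The ports are $h$ and $i-1$, and both modes free $h$ in the same way. Since $i-1$, $i$ and $i+1$ are tight, this does not move the starts of $i-1$ or $i$. In the first mode $h$ has no successor. In the second mode we move the target of $i$ to $z_i$, remove the successor of $i-1$, and make $i$ the successor of $h$. Only the starts of $h$ and $h^-$ can conflict with $z_i$, so (G2) holds.

\smallskip
In the remaining cases $k$ and $k^+$ are both tight, so Lemma~\ref{lem:tight} applies at both ends of $k$.

\smallskip\noindent\textbf{Case 2.} \emph{$v_k$ points right, or $v_k$ is vertical and $(0,Y)\cdot v_k\le0$.}
Move the start of $i$ to $z_i$, and the start of $k$ to $p_k-v_k\in J_k$. These points differ by at least $1$ in some coordinate. Both lie in $\cB(p_k)$, so they conflict with no other start. Remove the successor of $i$, and make $i$ the port.

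\smallskip\noindent\textbf{Case 3.} \emph{$v_k$ is vertical and $(0,Y)\cdot v_k>0$.}
The points $e$ and $e'$ lie one in each of the two quarters of $\partial B(p_k)$ that meet at $p_k-v_k$. By Lemma~\ref{lem:tight}(iii), one of them is in $B(q_{k^+})$. It is not $e'$, because $e'\in\cB(q_{i+1})$ and $k^+\ne i+1$. So $e\in B(q_{k^+})$.

Give $i$ the start $e$ and the target $z_i$, and insert $i$ between $k$ and $k^+$. Among the other items, the new start conflicts only with the target of $k^+$, and the new target only with the start of $k$. Remove the successor of $i-1$, and make $i-1$ the port.

\smallskip\noindent\textbf{Case 4.} \emph{$v_k$ points left.}
We claim that $i$ is the blocker of $k$. Let $r$ be the start of that blocker. Write $p_k=z_i+\alpha$ and $r=z_k+\alpha'$, where $\|\alpha\|,\|\alpha'\|<1$. By Lemma~\ref{lem:tight}(ii),
\[r_x>X+D=\alpha_x-d_i+D>\alpha_x,\qquad r_x=X+d_k+\alpha'_x<\alpha'_x,\qquad r_y=\alpha_y+\alpha'_y .\]
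Hence $\|r\|\le\|\alpha\|+\|\alpha'\|<2$, and so $r=p_i$.

The ports are $i$ and $k$. In the first mode, move the start of $i$ to $e$, and the start of $k$ to $z_k\in B(p_i)$. Their $x$-coordinates differ by at least $d_k>1$. Remove the successor of $k$. The successor of $i$ becomes the item other than $i$ whose target conflicts with $e$, if there is one, and otherwise $i$ has no successor. The second mode is the same with $i$ and $k$ interchanged. This is allowed because $v_i$ is parallel to $v_k$, so that $i\ne k^-$.

\smallskip
In every case, take as members the items named in the construction, including the predecessor of a freed item. Each member is at most one step from an item that has a point within distance $5$ of a point of the path. Since $P$ and $Q$ are separated and boxes have size at most $K$, the stated bounds follow.
\end{proof}

Each gadget is determined by the part of $P$ and $Q$ within distance $O(K)$ of its path. Up to translations of the grid there are only finitely many such situations. The new points are specified by polynomial inequalities, so they can be taken to be algebraic and looked up in a finite table. In particular, no unbounded precision is needed in $L_2$.

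\subsection{Proof of Lemma~\ref{lem:transition}}\label{sec:select}

\paragraph*{Choosing the gadgets.}
Divide every path and cycle of items into consecutive paths of $N_0$ items, with fewer than $N_0$ left over, and take a gadget for each. Two gadgets are \emph{close} if their footprints are within distance $\rho$, where $\rho\ge10$ is a large constant independent of $K$. By Lemma~\ref{lem:gadget}, each gadget is close to at most a bounded number $H$ of others.

Mark each gadget independently with probability $1/2$. \emph{Keep} it if it is marked and no gadget close to it is marked. This has probability at least $2^{-H-1}$. Among any $\lambda$ consecutive gadgets along a path or cycle, at least $\lambda/(H+1)^2$ are kept independently of one another. The probability that none is kept is thus exponentially small in $\lambda$, while Lemma~\ref{lem:lll} needs only $d=O(\lambda)$. So for a large constant $\lambda$ we can avoid all these events. Then every path of $N=(\lambda+3)N_0$ items contains a port of a kept gadget. Discard the other gadgets.

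Delete all spare points within distance $4$ of a kept footprint. The remaining spare points conflict with no new point. Make each remaining spare point of $P$ an item with only a start. Its successor is the item whose target it conflicts with, if there is one.

A window of $\sqrt K$ points comes within distance $4$ of at most $1+\sqrt K/(\rho-8)$ kept footprints. Each accounts for $O(N_0)$ deleted points, with a constant independent of $\rho$. For large $\rho$ and $K$, the window therefore contains at most $\eta\sqrt K/2$ deleted singles, including spare points.

\paragraph*{Choosing the modes.}
The kept footprints are more than $10$ apart. So for any choice of modes, the starts are $1$-separated, the targets are $1$-separated, and by (G2):
\begin{equation}\label{eq:traj}
\text{if the start of $i$ conflicts with the target of $j$, then $j$ is on the trajectory of $i$.}
\end{equation}
Over all choices of modes, an item has at most two possible successors and a bounded number of possible predecessors.

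Choose the modes independently and uniformly at random. Any $2N+3$ consecutive items of a trajectory include a port. Indeed, if they did not, then omitting an initial spare point and the items inserted under (G4) would leave a path of at least $N$ original items with no port.

Follow a trajectory, and reveal the mode of a gadget only on first reaching one of its ports. By (G3), the trajectory ends there with probability at least $1/2$. Since a gadget has at most two ports,
\[\Pr[\text{the trajectory of $i$ has more than }2(2N+3)r\text{ items}]\le2^{-r}.\]
Fix a constant $n_0$ such that a trajectory has more than $n_0$ items with probability at most $\eta/4$. Call an item \emph{deep} if its trajectory has more than $n_0$ items, and \emph{shallow} otherwise. There are two kinds of bad event:
\begin{itemize}[itemsep=0pt]
\item the trajectory of a given item has more than $K$ items;
\item a given window of $\sqrt K$ points contains the starts of more than $\eta\sqrt K/2$ deep singles.
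\end{itemize}
The first has probability exponentially small in $K$. Whether an item is deep depends on a bounded number of modes, and each mode affects this for a bounded number of items. So by bounded differences the second has probability exponentially small in $\sqrt K$. Each event is determined by the gadgets within distance $O(K^2)$, so $d$ is polynomial in $K$. For large $K$, Lemma~\ref{lem:lll} gives modes that avoid all these events.

\paragraph*{The configurations.}
Let $Z_1$ consist of all starts. Let $Z_2$ consist of the starts of the shallow items and the targets of the deep pairs. Let $Z_3$ consist of all targets and the remaining spare points of $Q$. We already know that $Z_1$ and $Z_3$ are $1$-separated. So is $Z_2$, by \eqref{eq:traj}, because the trajectory of a shallow item contains only shallow items. Property (c) follows from our bounds on deleted singles and on deep singles.

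In the exchange graph of $Z_0$ and $Z_1$, an unchanged point is adjacent only to its own copy. Every other component lies within distance $4$ of a single footprint, and so has diameter $O(K)$. The same holds for $Z_3$ and $Z_4$.

Call two items equivalent if their trajectories meet. Since trajectories have at most $K$ items, each equivalence class has diameter $O(K^2)$. By \eqref{eq:traj}, an edge in either of the two middle exchange graphs joins equivalent items, unless one of its ends is a spare point of $Q$. Such a spare point conflicts with no target, no new start and no spare point of $P$. So it has at most one neighbour, by (F1). This proves (a).

Finally, consider the exchange graph of $Z_2$ and $Z_3$. A deep pair forms a component by itself. The shallow items of one class all reach a common item within $n_0$ steps, so their number is bounded. Each is adjacent to $O(1)$ spare points of $Q$. This proves (b), with $C$ independent of $K$.\qed

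\section{Approximating the optimization problem}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the $n\ge2$ rectangles have integer coordinates in $[0,U]$. If two of them are the same single point, then $\delta^*=0$ and any answer is optimal. Otherwise $1/n\le\delta^*\le2U$, as observed in \cite{biedl}. For the lower bound, note that every rectangle other than a point contains more than $n$ points of $\frac1n\Z^2$.

Choose $g>6$ so that $(2+3\gamma)(1+\gamma)/(1-6\gamma)\le2+\eps$. For each of the polynomially many values $\delta=(1+\gamma)^k/(5n)\le2U$, where $k\ge0$, do the following.
\begin{enumerate}[itemsep=2pt]
\item Scale the input by $1/\delta$, and round each rectangle outwards to the grid.
\item Set aside the rectangles of size at least $3n$.
\item Project the others onto each axis. Shorten every gap longer than $3$ in the union of the projections to length $3$, by translating the rectangles beyond it. Any two points whose relative position changes are at distance at least $3\ge f$ both before and after. The rectangles now fit in a square of side $6n^2$.
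\item Run \textsc{Blend}. If it succeeds, undo the translations and add the rectangles of Step 2 one at a time. Each contains $n$ grid points that are $3$-separated, and each point already chosen conflicts with at most one of these, so one is available.
\item Round each representative to a nearest grid point, move it to the nearest point of its unrounded rectangle, and scale back.
\end{enumerate}
Return the best solution found.

Rounding a point to the grid moves it by at most $\gamma$. So if $\delta^*\ge(2+3\gamma)\delta$, the rounded instance has $f$-separated grid representatives, and \textsc{Blend} succeeds. Before scaling back, Step 5 moves each point by at most $3\gamma$, so the solution is $(1-6\gamma)\delta$-separated. Some value that we try satisfies $(2+3\gamma)\delta\le\delta^*<(2+3\gamma)(1+\gamma)\delta$, and this value gives a $(2+\eps)$-approximation.
\end{proof}

\section{Hardness results}\label{sec:hard}

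In this section all distances are in $L_\infty$. Theorem~\ref{thm:hard} follows at once from the following gap version.

\begin{theorem}\label{thm:gap}
For points and horizontal and vertical segments with integer coordinates, it is NP-hard to distinguish $\delta^*\ge2$ from $\delta^*\le1$.
\end{theorem}

Satisfiability is NP-complete when every variable occurs at most three times~\cite{tovey}. After eliminating variables that occur with only one sign, every literal occurs at most twice. Let $\Phi$ be such a formula, with variables $1,\dots,\nu$ and clauses $1,\dots,\mu$. Number the occurrences of literals $o=1,\dots,m$, with all negative occurrences first, and let $h=4(m+1)$.

As in \cite{biedl}, we use single-point rectangles to forbid most of each segment. Here they fill a lattice apart from a few \emph{holes}, so segments may cross freely elsewhere.

\paragraph*{Variable gadget.}
Variable $i$ is the segment $\{6i+1\}\times[0,h]$. The four points $(x,y)$ with $x\in\{6i,6i+2\}$ and $y\in\{0,h\}$ are holes. The bottom end of the segment stands for True.

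\paragraph*{Clause gadget.}
Clause $c$ is the segment $\{X_c\}\times[0,h]$, where $X_c=6(\nu+c)$.

\paragraph*{Wires and connectors.}
Let $o$ be an occurrence of variable $i$ in clause $c$. Choose $x_o\in\{6i,6i+2\}$, with different values for two occurrences of the same literal. The points $a_o=(x_o,4o)$ and $b_o=(X_c,4o)$ are holes, and the horizontal segment between them is the \emph{wire} of $o$. The \emph{connector} of $o$ is the vertical segment from $a_o$ to its \emph{far end}, which is $(x_o,h)$ if $o$ is positive and $(x_o,0)$ if $o$ is negative.

\medskip
Finally, every point of $2\Z^2$ in $[0,X_\mu]\times[0,h]$ that is not a hole is added as a single-point rectangle. The construction has polynomial size, and Theorem~\ref{thm:gap} follows from the next two claims.

\begin{claim}
If $\Phi$ is satisfiable then $\delta^*\ge2$.
\end{claim}
\begin{proof}
Represent true variables at the bottom end and false variables at the top end. For a true occurrence $o$, represent the connector at its far end and the wire at $a_o$. For a false occurrence, represent the connector at $a_o$ and the wire at $b_o$. Represent each clause at $b_o$ for one of its true occurrences.

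All representatives except those of the variables are distinct points of $2\Z^2$. The representative of a variable is at distance at least $2$ from those of the other variables, and from all points of $2\Z^2$ except the two holes beside it. Only connectors of false occurrences reach these two holes, so they are unused.
\end{proof}

\begin{claim}
If $\delta^*>1$ then $\Phi$ is satisfiable.
\end{claim}
\begin{proof}
Take representatives with all distances greater than $1$. Every point of $2\Z^2$ within distance $1$ of the representative of a segment must be a hole. Hence each wire, connector and variable is represented at distance less than $1$ from one of its ends. For connectors we use that negative occurrences come first, so that a connector contains no hole other than its ends. For variables we use that $(6i,y)$ and $(6i+2,y)$ are both holes only when $y\in\{0,h\}$. Likewise, each clause is represented at distance less than $1$ from one of its holes $b_o$.

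Set a variable True if it is represented near its bottom end. Suppose a clause is represented near $b_o$. Two points on perpendicular segments through a hole, each at distance less than $1$ from the hole, are at distance less than $1$ from each other. So the wire of $o$ is represented near $a_o$, and then the connector of $o$ is represented near its far end. The variable cannot be represented near the corresponding end of its own segment, since the two points would be at distance $1$. Thus the occurrence $o$ is true.
\end{proof}

\section{Conclusions}

Distant representatives for axis-aligned rectangles can be approximated within $2+\eps$ in the $L_1$, $L_2$ and $L_\infty$ norms, and in $L_\infty$ the constant $2$ is best possible unless $\mathrm{P}=\mathrm{NP}$. Several questions remain.
\begin{enumerate}
\item What are the thresholds for $L_1$ and $L_2$? They lie in $[1.5,2]$ and $[1.4425,2]$. Our reduction relies on the sides of the $L_\infty$ ball being parallel to the segments. Our algorithm cannot go below $2$, since a layer could then block an entire line and leave no spare points.
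\item Can the factor $2$ itself be achieved in polynomial time? Can $2+\eps$ be achieved with a practical running time?
\item Does Theorem~\ref{thm:main} extend to segments of arbitrary slope, or to boxes in higher dimensions? Both Lemma~\ref{lem:cascade} and the dynamic program in Step 1 of \textsc{Blend} are specific to the plane.
\end{enumerate}

\end{document}
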